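\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\note}[1]{${}^{(\mathit{#1})}$}

\title{On maximizers of convolution operators\\ with log-concave kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

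\begin{abstract}
Let convolution with an integrable log-concave function on $\RR^d$ act from $L_p$ to $L_s$, where $1<p<s<\infty$. We prove that the Euler--Lagrange equation for its norm has exactly one log-concave solution up to shifts. This solution is a nondegenerate local maximizer in $L_p$, and the power method converges to it from every log-concave initial function. The dimension and the exponents are arbitrary, and the kernel need not be smooth or symmetric. If $d=1$, or if $p'$ and $s$ are integers, we also show that this solution is the only maximizer, up to shifts and unimodular factors. As an application, the extremal function in Hardy's inequality for the Laplace transform is unique up to symmetries, and the iterations used to compute the best constant converge to that constant.
\end{abstract}

\section{Introduction}

We write $L_p=L_p(\RR^d)$, $p'=p/(p-1)$, $\tilde k(x)=k(-x)$ and $T_af(x)=f(x-a)$. The exponents are fixed throughout and satisfy
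\[
1<p,q,r<\infty,\qquad \frac1p+\frac1q+\frac1r=2 .
\]
For $k\in L_q$ the operator $Kf=k*f$ is bounded from $L_p$ to $L_{r'}$. Put $J(f)=\|k*f\|_{r'}$. A \emph{maximizer} is a function with $\|f\|_p=1$ and $J(f)=\|K\|$.

Kalachev and Sadov \cite{KS} proved that a maximizer always exists. For $k\ge0$ and $f\geq 0$ their improving operator is
\begin{equation}\label{B}
Bf=\frac{\bigl(\tilde k*(k*f)^{r'-1}\bigr)^{p'-1}}{\bigl\|\bigl(\tilde k*(k*f)^{r'-1}\bigr)^{p'-1}\bigr\|_p}.
\end{equation}
The Euler--Lagrange equation is $Bf=f$, and iterating $B$ is the power method of Boyd \cite{Boyd}. They asked for a class of kernels in which the maximizer is unique, and for a proof that the iterations converge \cite[Questions 1 and 8]{KS}. These two points were the gaps in their computation of the norm of the Laplace transform.

We study both questions for log-concave kernels. A function $k\ge0$ is \emph{log-concave} if $k=e^{-W}$ with $W:\RR^d\to(-\infty,+\infty]$ convex. Examples are the Gaussians, the indicators of convex bodies, and the kernel associated with the Laplace transform.

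\begin{theorem}\label{T1}
Let $d\ge1$ and let $k$ be log-concave with $0<\int k<\infty$.

{\rm(a)} The equation $Bf=f$ has a log-concave solution $F$, and every log-concave solution is a shift of $F$.

{\rm(b)} For every log-concave $f$ with $\|f\|_p=1$ there are $a_n\in\RR^d$ such that $T_{a_n}B^nf\to F$ in $L_p$. Moreover $J(f)\le J(F)$, with equality only for shifts of $F$.

{\rm(c)} There are $c,\eps_0>0$ such that every real $f$ with $\|f\|_p=1$ and $\inf_a\|f-T_aF\|_p<\eps_0$ satisfies
\begin{equation}\label{stab}
J(f)\le J(F)-c\,\inf_a\|f-T_aF\|_p^{\max(2,p)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Suppose in addition that $d=1$, or that $p'$ and $r'$ are integers. Then the maximizers of $K$ are exactly the functions $e^{i\theta}T_aF$, $\theta\in\RR$, $a\in\RR^d$. In particular, $J(B^nf)\to\|K\|$ for every log-concave $f$ of norm one.
\end{theorem}

For example, convolution with the indicator of any convex body, in any dimension, has essentially one maximizer from $L_2$ to $L_m$ for each $m=3,4,\dots$. One case is left open: for $d\ge2$ and other exponents we do not exclude a maximizer that is not log-concave.

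The model for these statements is the Gaussian kernel, whose maximizers are Gaussian \cite{Beckner,BL1,Lieb}. The proofs of that fact use special symmetries of the Gaussian. The work \cite{KS}, its predecessor \cite{Pearson} and its sequel \cite{Sadov} concern existence. The closest uniqueness result known to us is due to Lu \cite{Lu}. It treats the Hardy--Littlewood--Sobolev inequality of order at least two, which reduces by radial symmetry to a log-concave kernel on the line, and it rests on total positivity.\note{1}\footnote{Superscripts in parentheses refer to the comments in Section~\ref{s:comments}.} Our case $d=1$ is related to that work. The main new content here is the case $d\ge2$, where neither total positivity nor a reduction to one variable is available.

The difficulty is that for $p<r'$ the problem has no apparent concavity. Nor is $B$ a strict contraction, since shifts give its linearization the eigenvalue $1$. We need to show that no eigenvalue is larger, and an estimate with any loss will not do. We represent a perturbation as the divergence of a vector field which is a gradient in the Hessian metric of the solution itself. Its energy then contains the squared norm of its Jacobian matrix. The rows of this matrix split according to the two functions in the problem, and Pr\'ekopa's theorem controls each row under conditional expectation. The resulting estimate is sharp, with equality only for shifts.

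Section~\ref{s:large} fixes notation and reduces Theorem~\ref{T1} to the results of Sections~\ref{s:second} and~\ref{s:lemmas}. The key statement is Proposition~\ref{key}. Theorem~\ref{T2} is proved in Section~\ref{s:max} and applied to the Laplace transform in Section~\ref{s:laplace}. Open questions and comments close the paper.

\section{Preliminaries and the proof in the large}\label{s:large}

From now on $k$ is as in Theorem~\ref{T1}, and $\Omega_k$ is the interior of $\{k>0\}$. Put
\[
\alpha=p'-1=\frac1{p-1},\qquad \beta=r'-1=\frac1{r-1},\qquad \rho=\sqrt{(p-1)(r-1)} .
\]
Then $p<r'$, $r<p'$ and $\alpha\beta=\rho^{-2}>1$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{Prekopa}. Hence $B$ preserves log-concavity. Weak limits of log-concave probability measures are log-concave \cite{Borell}.
\item[(F2)] An integrable log-concave function is bounded and decays exponentially, and its distributional gradient is a finite measure. A log-concave probability density $\mu$ with mean $0$ and covariance $\Sigma$ satisfies $\mu(x)\le C(\det\Sigma)^{-1/2}\exp(-c|\Sigma^{-1/2}x|)$, where $C,c$ depend only on $d$ \cite{KimS}.
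\item[(F3)] If log-concave probability densities converge weakly to a probability density, they converge in $L_1$ and their moments converge \cite{CS}.
\item[(F4)] A log-concave probability density $\mu$ satisfies the Poincar\'e inequality with a constant at most $C\int|x|^2\mu$ \cite{Bobkov}.
\end{enumerate}

For $f\ge0$ with $\|f\|_p=1$ put
\[
G=k*f,\qquad g=(G/\|G\|_{r'})^{\beta},\qquad H=\tilde k*g .
\]
Then $\|g\|_r=1$ and $Bf=(H/\|H\|_{p'})^\alpha$. H\"older's inequality gives
\begin{equation}\label{mono}
J(f)=\int fH\le\|H\|_{p'}=\int(k*Bf)\,g\le J(Bf),
\end{equation}
and $J(Bf)=J(f)$ only if $Bf=f$. By a \emph{solution} we mean a nonnegative $f$ of norm one with $Bf=f$. With $\lambda=J(f)$ it satisfies
\begin{equation}\label{EL}
G=k*f=\lambda g^{r-1},\qquad H=\tilde k*g=\lambda f^{p-1}.
\end{equation}
This system is symmetric under $(k,f,p)\leftrightarrow(\tilde k,g,r)$.

\begin{lemma}\label{reg}
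Let $f$ be a solution. Then $f$ is positive, bounded and of class $C^2$. Also $\int f^s<\infty$ for some $s\in(0,p)$, and $|\nabla f|\le C_\eps f^{1-\eps}$ for every $\eps>0$. The same holds for $g$, with $r$ in place of $p$.
\end{lemma}

\begin{proof}
Since $k\in L_1\cap L_\infty$, the functions $G,H$ are bounded and continuous, $G\in L_p$ and $H\in L_r$. Thus $\int f^{r/\alpha}<\infty$ with $r/\alpha<p$, and likewise for $g$. We have $\{g>0\}=\{f>0\}+\Omega_k$ and $\{f>0\}=\{g>0\}-\Omega_k$. As $\Omega_k-\Omega_k$ is a neighbourhood of $0$, both sets equal $\RR^d$.

By (F2), $\nabla G=\nabla k*f$ and $\nabla H$ are bounded and continuous. By symmetry assume $\beta>1$. Then $|\nabla g|\le Cg^{1-1/\beta}$. Suppose that $|\nabla g|\le Cg^{1-\theta}$ with $0<\theta\le1/\beta$. Jensen's inequality gives $|\nabla H|\le C\,\tilde k*g^{1-\theta}\le CH^{1-\theta}$, so $|\nabla f|\le Cf^{1-\theta/\alpha}$. Here $\theta/\alpha<1$, and the same step gives $|\nabla g|\le Cg^{1-\rho^2\theta}$. Iteration proves the gradient bounds. Finally, $\nabla^2G=\nabla k*\nabla f$ is continuous, and so is $\nabla^2H$.
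\end{proof}

Given a solution, write $f=e^{-U}$ and $g=e^{-V}$. Let $(X,Y)$ be a random vector with density
\[
\pi(x,y)=\lambda^{-1}k(y-x)f(x)g(y).
\]
By \eqref{EL} its marginals are $\mu=f^p$ and $\nu=g^r$. By Lemma~\ref{reg}, $\nabla U$ belongs to $L_t(\mu)$ for every $t<\infty$ and has mean zero. Define
\[
Ph(y)=\EE[h(X)\mid Y=y]=\frac{k*(fh)(y)}{G(y)},\qquad P^*v(x)=\EE[v(Y)\mid X=x].
\]
Norms of $h$ and $Ph$ are always taken with respect to $\mu$ and $\nu$. From \eqref{EL} we get
\begin{gather}
\|fh\|_{L_p(\RR^d)}=\|h\|_p,\qquad J(fh)=\lambda\|Ph\|_{r'},\label{iso}\\
P\partial_aU=(r-1)\partial_aV,\qquad P^*\partial_aV=(p-1)\partial_aU\qquad(a\in\RR^d).\label{modes}
\end{gather}
In particular $P^*P\partial_aU=\rho^2\partial_aU$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\cC$ be the set of log-concave $f$ such that $f^p$ is a probability density with mean $0$. We give it the metric of $L_p$. Let $\hat Bf$ be the shift of $Bf$ that lies in $\cC$.

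1. At a log-concave solution, the functions $\partial_aU$ span the top eigenspace of $P^*P$ on functions of mean zero (Proposition~\ref{key}). It follows that \eqref{stab} holds near \emph{every} log-concave solution $F$ (Lemma~\ref{local}). So every solution in $\cC$ is a strict local maximum of $J$ on $\cC$.

2. The set $\cC$ is path connected, $\hat B$ is continuous on it, and $\{f\in\cC: J(f)\ge c\}$ is compact for $c>0$ (Lemma~\ref{compact}). By \eqref{mono}, every orbit $(\hat B^nf)$ has a limit point. A limit point $F$ satisfies $J(\hat BF)=J(F)$, so it is a solution.

3. Every solution $F\in\cC$ has arbitrarily small $\hat B$-invariant neighbourhoods. Indeed, let $\eps$ be so small that $F$ is the strict maximum of $J$ on the closed $\eps$-ball about $F$. Choose $\eps'<\eps$ such that $\hat B$ maps the $\eps'$-ball into the $\eps$-ball. By compactness there is $m<J(F)$ with $J(f)\le m$ whenever $\eps'\le\|f-F\|_p\le\eps$. Then $\{f:\|f-F\|_p<\eps',\ J(f)>m\}$ is open and invariant.

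4. By Steps 2 and 3, every orbit converges to a solution $L(f)$, and the map $L:\cC\to\cC$ is continuous.

5. Join two solutions in $\cC$ by a path $f_t$. Then $L(f_t)$ is a path of solutions with the same endpoints. The set of $t$ at which $J(L(f_t))$ is smallest is nonempty and closed. By Step 1, $L(f_t)$ is constant near each such $t$. So this set is also open, the path is constant, and the two solutions coincide.

This proves (a) and (c). Part (b) follows from Step 4 and \eqref{mono}, because $B$ commutes with shifts.
\end{proof}

\section{The second variation at a log-concave solution}\label{s:second}

For a symmetric matrix $A$ write $A[\xi]=\langle A\xi,\xi\rangle$. If $A$ is positive definite, put
\[
\|S\|_A^2=\tr(ASA^{-1}S^{T}).
\]
This is the squared Hilbert--Schmidt norm of $A^{1/2}SA^{-1/2}$, and it does not change when $A$ is multiplied by a positive number. We have $|\tr S^2|\le\|S\|_A^2$, and $\tr S^2=\|S\|_A^2$ if $AS$ is symmetric. For a vector field $\xi$ let $D\xi=(\partial_j\xi_i)$ and $\delta_\Phi\xi=\xi\cdot\nabla\Phi-\dv\xi$. Direct differentiation gives
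\begin{equation}\label{boch}
\xi\cdot\nabla(\delta_\Phi\xi)=\delta_\Phi(D\xi\,\xi)+\tr(D\xi)^2+\nabla^2\Phi[\xi].
\end{equation}

\subsection{Vector fields with prescribed divergence}

Let $\varphi=c\,\kappa e^{-\Theta}$ be a probability density on $\RR^m$. Here $\kappa$ is bounded and log-concave, $\Theta\in C^2$ is convex, and $e^{-\Theta}$ is integrable. Let $\Omega$ be the interior of $\{\kappa>0\}$ and let $\BB_n$ be the closed ball of radius $n$ about $0$. We approximate $\varphi$ by the probability densities
\[
\varphi_n=c_n\kappa_ne^{-\Theta_n}I_{\BB_n}.
\]
In this formula $\kappa_n$ is the convolution of $\kappa$ with the Gaussian density of variance $1/n$, and $\Theta_n$ is a mollification of $\Theta$ with $\|\Theta_n-\Theta\|_{C^2(\BB_n)}\le1/n$. Then $\varphi_n\le Ce^{-\Theta}$, and $\varphi_n\to\varphi$ off $\partial\Omega$, in $L_1$, and locally uniformly in $\Omega$.

\begin{lemma}\label{field}
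Let $A_n$ be positive definite Hessians of smooth functions. Let $w\in L_2(\varphi)$ have mean zero. Along a subsequence there are smooth functions $w_n$ and smooth fields $\xi_n=A_n^{-1}\nabla\psi_n$ on $\BB_n$ such that $w_n\sqrt{\varphi_n}\to w\sqrt\varphi$ in $L_2$ and
\begin{gather}
\int\xi_n\cdot\nabla\phi\;\varphi_n=\int w_n\phi\,\varphi_n\qquad(\phi\in C^1(\BB_n)),\label{weak}\\
\int\bigl(\|D\xi_n\|_{A_n}^2+\nabla^2\Theta_n[\xi_n]\bigr)\varphi_n\le\int w_n^2\varphi_n .\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Approximate $w$ by functions in $C_c^\infty$, subtract their $\varphi_n$-means, and take a diagonal sequence. This gives $w_n$. Put $\Phi=-\log\varphi_n$ on $\BB_n$. The uniformly elliptic Neumann problem
\[
\delta_\Phi\xi=w_n\ \text{ in }\BB_n,\qquad \xi(z)\cdot z=0\ \text{ on }\partial\BB_n,\qquad \xi=A_n^{-1}\nabla\psi,
\]
has a solution that is smooth up to the boundary. It satisfies \eqref{weak}.

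Differentiating $A_n\xi=\nabla\psi$ gives $A_nD\xi=\nabla^2\psi-\sum_l\xi_l\,\partial_lA_n$, because $A_n$ is a Hessian. This matrix is symmetric, so $\tr(D\xi)^2=\|D\xi\|_{A_n}^2$.\note{2} Differentiating the boundary condition along $\xi$ gives $(D\xi\,\xi)\cdot z=-|\xi|^2$ on $\partial\BB_n$. Now integrate \eqref{boch} against $\varphi_n$:
\[
\int w_n^2\varphi_n=\frac1n\int_{\partial\BB_n}|\xi|^2\varphi_n+\int\bigl(\|D\xi\|_{A_n}^2+\nabla^2\Phi[\xi]\bigr)\varphi_n .
\]
Since $\nabla^2\Phi\ge\nabla^2\Theta_n$, we obtain \eqref{energy}.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{whole}
Let $e^{-\Phi}$ be a probability density on $\RR^d$ with $\Phi\in C^2$ and $\nabla^2\Phi>0$. Let $\eta\in H^1_{\rm loc}$ and suppose that $u=\delta_\Phi\eta\in L_2(e^{-\Phi})$. Then
\[
\int u^2e^{-\Phi}\le\int\bigl(\|D\eta\|_{\nabla^2\Phi}^2+\nabla^2\Phi[\eta]\bigr)e^{-\Phi}.
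\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. For $\theta\in C_c^2$, multiply \eqref{boch} by $\theta e^{-\Phi}$ and integrate by parts:
\[
\int\theta\bigl(u^2-\tr(D\eta)^2-\nabla^2\Phi[\eta]\bigr)e^{-\Phi}
=\int\bigl(2u\,\eta\cdot\nabla\theta-\nabla^2\theta[\eta]\bigr)e^{-\Phi}.
\]
This holds for smooth $\eta$, and by density for $\eta\in H^1_{\rm loc}$. Take $\theta=\chi(\Phi/R)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $(\dv\eta)^2\le d\|D\eta\|_{\nabla^2\Phi}^2$, the function $\eta\cdot\nabla\Phi=u+\dv\eta$ is in $L_2(e^{-\Phi})$. Hence the right-hand side of the identity is $O(1/R)$. Let $R\to\infty$.
\end{proof}

\subsection{Conditional expectations}

\begin{lemma}\label{prek}
Let $(X,Y)$ have density $e^{-\Phi}$ on a closed ball in $\RR^d\times\RR^d$. Suppose that $\Phi$ is smooth and $\nabla^2\Phi\ge A>0$ for a smooth matrix field $A$. Let $e^{-\Psi}$ be the density of $X$. For smooth $\phi$ put $\bar\phi(x)=\EE[\phi\mid X=x]$. Then, at interior points $x$ and for all $e\in\RR^d$,
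\[
2\,e\cdot\nabla\bar\phi(x)\le\EE\bigl[A^{-1}[\nabla\phi]\bigm|X=x\bigr]+\nabla^2\Psi(x)[e].
\]
\end{lemma}

\begin{proof}
Put $Q=A^{-1}[\nabla\phi]+\eps$. At $t=0$ the function $\Phi+t\phi+t^2Q/2$ has a positive definite Hessian in $(t,x,y)$. By compactness it is jointly convex for small $|t|$. By (F1) the function
\[
\Psi(t,x)=-\log\int e^{-\Phi-t\phi-t^2Q/2}\,dy
\]
is convex. At $t=0$ we have $\partial_t\Psi=\bar\phi$ and $\partial_t^2\Psi=\EE[Q\mid x]-\Var(\phi\mid x)$. Evaluate the Hessian of $\Psi$ on the vector $(1,-e)$ and let $\eps\to0$.\note{3}
\end{proof}

\subsection{Positivity of the Hessians}

\begin{lemma}\label{strict}
For a log-concave solution, $\nabla^2U$ and $\nabla^2V$ are positive definite everywhere.
\end{lemma}

\begin{proof}
Suppose that $\partial_e^2U(x_0)=0$ with $e\ne0$. We show that $\partial_e^2V=0$ on $\Omega=x_0+\Omega_k$.

In this proof $\EE$ refers to the density $\varphi=c\,\kappa g$, where $\kappa=k(\cdot-x_0)$. Put $w=\partial_eV-\EE\partial_eV$. By Lemma~\ref{reg} the function $g|\nabla V|^2$ is bounded. So $w\in L_2(\varphi)$, and $\partial_e^2g=g((\partial_eV)^2-\partial_e^2V)$ is bounded above. Fatou's lemma, applied to second differences of $H(x)=\int k(z)g(x+z)\,dz$, gives $\partial_e^2H(x_0)\le\int\kappa\,\partial_e^2g$. Therefore
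\begin{equation}\label{deg}
0=(p-1)\partial_e^2U(x_0)\ge\EE\,\partial_e^2V-\EE w^2 .
\end{equation}

Apply Lemma~\ref{field} with $\Theta=V$ and $A_n=I$. By \eqref{weak} with $\phi=\psi_n$ and by (F4), the integrals $\int|\xi_n|^2\varphi_n$ are bounded. A weak limit $\xi\in H^1_{\rm loc}(\Omega)\cap L_2(\varphi)$ then satisfies
\[
\EE|D\xi|^2+\EE\nabla^2V[\xi]\le\EE w^2,\qquad \EE\,\xi\cdot\nabla\phi=\EE\,w\phi\quad(\phi\in C_c^1(\RR^d)).
\]
A cutoff allows us to take $\phi=\partial_eV$, which gives $\EE\langle\nabla^2V\xi,e\rangle=\EE w^2$. Together with \eqref{deg} this yields
\[
\EE|D\xi|^2+\EE\nabla^2V[\xi-e]\le\EE\,\partial_e^2V-\EE w^2\le0 .
\]
So $\xi$ equals a constant vector $a$, and $\nabla^2V(a-e)=0$ on $\Omega$. Hence $w-\partial_aV$ is constant on $\Omega$. The equation $-\partial_a\varphi=w\varphi$, which holds in distributions on $\RR^d$, becomes $\partial_a\kappa=c'\kappa$ with a constant $c'$. Since $\kappa$ is integrable, $a=0$. This proves the claim.

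By the symmetric statement, $\partial_e^2U=0$ on $x_0+\Omega_k-\Omega_k$. Repeating, we get $\partial_e^2U=0$ on $\RR^d$. This contradicts $f\in L_p$. The argument for $V$ is the same.
\end{proof}

\subsection{The main estimate}

\begin{propos}\label{key}
Let $f$ be a log-concave solution. If $h\in L_2(\mu)$ is real and has mean zero, then
\[
\|Ph\|_2\le\rho\|h\|_2 .
\]
Equality holds if and only if $h=\partial_aU$ for some $a\in\RR^d$.
\end{propos}

\begin{proof}
The ``if'' part follows from \eqref{modes}. Put
\[
v=\beta Ph,\qquad w=h(X)+v(Y),\qquad u_1=\EE[w\mid X],\qquad u_2=\EE[w\mid Y].
\]
Our aim is the inequality
\begin{equation}\label{var}
\frac1p\,\EE u_1^2+\frac1r\,\EE u_2^2\le\EE w^2 .
\end{equation}

\emph{Step 1: a field on the product space.} Apply Lemma~\ref{field} to $\varphi=\pi$, with $\kappa(x,y)=k(y-x)$, $\Theta=U(x)+V(y)$ and $\Theta_n=U_n(x)+V_n(y)$. Denote the approximating densities by $\pi_n$. We choose
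\[
A_n=\nabla^2U_n\oplus\nabla^2V_n,\qquad A=\nabla^2U\oplus\nabla^2V .
\]
These matrices are positive definite by Lemma~\ref{strict}. Write $\xi_n=(\xi_n^1,\xi_n^2)$ with $\xi_n^i$ taking values in $\RR^d$. As $A_n$ is block diagonal, $\|D\xi_n\|_{A_n}^2=Q_n^1+Q_n^2$, where
\[
Q_n^1=\tr\bigl(\nabla^2U_n\,D\xi_n^1\,A_n^{-1}(D\xi_n^1)^T\bigr)
\]
and $Q_n^2$ is defined likewise. By \eqref{energy} we may assume that $\int Q_n^i\pi_n\to Q^i$ and that $\xi_n\to\xi$ weakly in $H^1_{\rm loc}(\Omega)$. Lower semicontinuity gives
\begin{gather}
Q^1+Q^2+\EE\nabla^2U[\xi^1]+\EE\nabla^2V[\xi^2]\le\EE w^2,\label{lim1}\\
Q^1\ge\EE\tr\bigl(\nabla^2U\,D\xi^1A^{-1}(D\xi^1)^T\bigr).\label{lim2}
\end{gather}

\emph{Step 2: its projection.} Let $\mu_n=e^{-\Psi_n}$ be the first marginal of $\pi_n$. The convex functions $\Psi_n$ converge pointwise to $pU$. Hence they converge in $C^1_{\rm loc}$, and their Hessians converge weakly as measures on compact sets.

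Let $\eta_n(x)$ be the conditional mean of $\xi_n^1$ under $\pi_n$, and let $\eta(x)=\EE[\xi^1\mid X=x]$. For compact $E\subset\RR^d$ the integrals $\int_{E\times\RR^d}|\xi_n^1|^2\pi_n$ are bounded, by \eqref{energy}. Also $\pi_n$ has uniformly small mass outside a large compact subset of $\Omega$. By the Cauchy--Schwarz inequality, $\eta_n\mu_n$ is bounded in $L_{1,\rm loc}$ and converges to $\eta\mu$ against continuous compactly supported test fields. Taking $\phi=\phi(x)$ in \eqref{weak}, we find that $\delta_{pU}\eta=u_1$ in distributions.

\emph{Step 3: the Jacobian of the projection.} Let $M$ be a $d\times d$ matrix field of class $C_c^1(\RR^d)$. Fix $x$ and write $\nabla^2U_n(x)=\sum_{j=1}^d\ell_j\ell_j^T$. Apply Lemma~\ref{prek} at this point $x$ to
\[
\phi=\ell_j\cdot\xi_n^1,\qquad e=M(x)\,\nabla^2U_n(x)^{-1}\ell_j,
\]
where $\ell_j$ is held constant. Summing over $j$ gives
\[
2\tr(D\eta_n\,M)\le\EE_{\pi_n}[Q_n^1\mid x]+\tr\bigl(\nabla^2\Psi_n\,M(\nabla^2U_n)^{-1}M^T\bigr).
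\]
Integrate against $\mu_n$, integrate by parts on the left, and pass to the limit using Step 2:
\[
-2\sum_{i,j}\int\eta_i\,\partial_j(M_{ji}\mu)\le Q^1+p\int\|M\|_{\nabla^2U}^2\,\mu .
\]
Since $M$ is arbitrary, $\eta\in H^1_{\rm loc}$ and
\begin{equation}\label{jac}
\int\|D\eta\|_{\nabla^2U}^2\,\mu\le p\,Q^1 .
\end{equation}

\emph{Step 4: conclusion.} Lemma~\ref{whole} with $\Phi=pU$, followed by \eqref{jac} and Jensen's inequality, gives
\begin{equation}\label{one}
\frac1p\,\EE u_1^2\le\frac1p\int\|D\eta\|_{\nabla^2U}^2\,\mu+\int\nabla^2U[\eta]\,\mu\le Q^1+\EE\nabla^2U[\xi^1].
\end{equation}
Add the symmetric inequality for $u_2$ and use \eqref{lim1}. This proves \eqref{var}. Now
\begin{equation}\label{amgm}
2\EE w^2=2\EE\,hu_1+2\EE\,vu_2\le p\,\EE h^2+r\,\EE v^2+\frac1p\,\EE u_1^2+\frac1r\,\EE u_2^2 .
\end{equation}
So $\EE w^2\le p\,\EE h^2+r\,\EE v^2$. With $v=\beta Ph$ this reads $\beta\|Ph\|_2^2\le(p-1)\|h\|_2^2$, which is the required bound.

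Suppose that equality holds. Then \eqref{amgm} is an equality, so $u_1=ph$. Also \eqref{jac} and \eqref{one} are equalities. Equality in Jensen's inequality means that $\xi^1=\eta(X)$ almost surely. Then \eqref{lim2} gives $Q^1\ge\int\|D\eta\|_{\nabla^2U}^2\mu=pQ^1$. As $p>1$, we get $D\eta=0$. Thus $\eta$ is a constant vector $a$, and $ph=\delta_{pU}\eta=p\,\partial_aU$.
\end{proof}

\section{Lemmas for the convergence of the iterations}\label{s:lemmas}

\subsection{The spectral gap}

\begin{lemma}\label{gap}
Let $f$ be a log-concave solution.

{\rm(i)} $P$ is bounded from $L_s(\mu)$ to $L_2(\nu)$ for some $s<2$. If $r'>2$, one can also take $s<p$.

{\rm(ii)} There is $\rho_1<\rho$ such that $\|Ph\|_2\le\rho_1\|h\|_2$ for all $h$ orthogonal in $L_2(\mu)$ to $1,\partial_1U,\dots,\partial_dU$.
\end{lemma}

\begin{proof}
By \eqref{iso}, $P$ is bounded from $L_p$ to $L_{r'}$. It is also a contraction on $L_1$ and on $L_\infty$. Since $p<r'$, interpolation gives (i).

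By (i), the operator $h\mapsto P(hI_{|x|>R})$ has small norm on $L_2$ when $R$ is large. The operator $h\mapsto P(hI_{|x|\le R})$ is Hilbert--Schmidt, because
\[
\iint_{|x|\le R}\frac{\pi^2}{\mu\nu}\le C_R\int(k*f)\,g^{2-r}=C_R\lambda\int g<\infty .
\]
So $P$ is compact on $L_2$. Its norm on the subspace in (ii) is attained, and Proposition~\ref{key} shows that this norm is less than $\rho$.
\end{proof}

\subsection{Local maximality}

\begin{lemma}\label{local}
Every log-concave solution $F$ has the property stated in Theorem~{\rm\ref{T1}(c)}.
\end{lemma}

\begin{proof}
Here $U,\mu,P$ refer to $F$. Let $f$ be real, of norm one, and close to a shift of $F$. The function $a\mapsto\int T_af\cdot F^{p-1}$ is of class $C^1$ and vanishes at infinity. Shift $f$ so that its maximum $m$ is attained at $a=0$. Then $m$ is close to $1$, so $f$ is close to $F$ by uniform convexity of $L_p$. Write $f=mF(1+h)$. Then $\|h\|_p$ is small and
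\[
\EE h=0,\qquad \EE\,h\nabla U=0,\qquad \|f-F\|_p\le2\|h\|_p,\qquad \frac{J(f)}{J(F)}=\frac{\|1+Ph\|_{r'}}{\|1+h\|_p}.
\]

For $s>1$ put $\omega_s(t)=(|1+t|^s-1-st)/s$. This function is convex, and $\omega_s(t)=\frac{s-1}2t^2(1+O(t))$ near $0$. It is comparable to $t^2$ for $|t|\le1$ and to $|t|^s$ for $|t|\ge1$. Put $\eps^2=\EE\,\omega_p(h)$. Then $\eps\to0$ as $\|h\|_p\to0$, and $\eps^2\ge c\|h\|_p^{\max(2,p)}$. We have
\[
\|1+h\|_p=1+\eps^2+O(\eps^4),\qquad \|1+Ph\|_{r'}\le1+\EE\,\omega_{r'}(Ph).
\]
So it suffices to prove that $\EE\,\omega_{r'}(Ph)\le(1-c)\eps^2$ for small $\eps$.

Fix a small $\tau>0$ and split $h=h_1+h_2$ with $h_1=hI_{|h|\le\tau}$.\note{4} Below, $o(\cdot)$ refers to $\eps\to0$ with $\tau$ fixed. For $1\le t\le p$ we have $\|h_2\|_t^t\le C_\tau\eps^2$. Hence $\|Ph_2\|_{r'}^{r'}=O(\eps^{2r'/p})=o(\eps^2)$. If $r'>2$, Lemma~\ref{gap}(i) also gives $\|Ph_2\|_2^2=O(\eps^{4/s})=o(\eps^2)$. In either case
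\[
\EE\,\omega_{r'}(Ph_2)=o(\eps^2).
\]
Next take $1<t<\min(p,2)$. By the orthogonality conditions and H\"older's inequality,
\[
|\EE h_1|+|\EE\,h_1\nabla U|\le C\|h_2\|_t=o(\eps).
\]
Lemma~\ref{gap}(ii) now gives $\|Ph_1\|_2^2\le\rho_1^2\|h_1\|_2^2+o(\eps^2)$. Also $\frac{p-1}2\|h_1\|_2^2\le(1+O(\tau))\eps^2$ and $|Ph_1|\le\tau$. By convexity,
\begin{align*}
\EE\,\omega_{r'}(Ph)&\le(1-\tau)\,\EE\,\omega_{r'}\Bigl(\frac{Ph_1}{1-\tau}\Bigr)+\tau\,\EE\,\omega_{r'}\Bigl(\frac{Ph_2}\tau\Bigr)\\
&\le(1+O(\tau))\frac\beta2\|Ph_1\|_2^2+o(\eps^2)
\le(1+O(\tau))\frac{\rho_1^2}{\rho^2}\,\eps^2+o(\eps^2).
\end{align*}
The last step uses $\beta\rho^2=p-1$. Choose first $\tau$ and then $\eps$ small enough.
\end{proof}

\subsection{A compactness lemma}

\begin{lemma}\label{compact}
The set $\cC$ is path connected, and $\hat B$ is continuous on it. For every $c>0$ the set $\{f\in\cC:J(f)\ge c\}$ is compact.
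\end{lemma}

\begin{proof}
For nonnegative functions, convergence of $f_n$ in $L_p$ is equivalent to convergence of $f_n^p$ in $L_1$. Let $Z_0,Z_1$ be independent with densities $f_0^p,f_1^p$. By (F1) and (F3), the densities of $(1-t)Z_0+tZ_1$ give a path in $\cC$ from $f_0$ to $f_1$. The map $B$ is continuous, being a composition of convolutions, powers and normalizations. Centering is continuous by (F3).

Let $f\in\cC$ with $J(f)\ge c$. Let $\Sigma$ be the covariance of $f^p$ and $\sigma^2$ its largest eigenvalue. By Young's inequality and (F2),
\[
c\le\|k\|_{r'}\|f\|_1\le C(\det\Sigma)^{1/(2p')} .
\]
So $\det\Sigma$ is bounded below. Tile $\RR^d$ by unit cubes $\Delta_j$, $j\in\mathbb Z^d$, and put $b_j=\|f\|_{L_p(\Delta_j)}$. On $\Delta_j$ we have $k*f\le C\sum_le^{-c'|j-l|}b_l$. Hence
\[
c^{r'}\le C\sum_jb_j^{r'}\le C\sup_jb_j^{r'-p}.
\]
The marginal of $f^p$ along the top eigenvector of $\Sigma$ has density at most $C/\sigma$, so $b_j^p\le C/\sigma$. Thus $\sigma$ is bounded above, and all eigenvalues of $\Sigma$ are bounded above and below. By (F2) the densities $f^p$ have a common integrable majorant. Compactness follows from (F1) and (F3).
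\end{proof}

\section{Log-concavity of maximizers}\label{s:max}

\begin{proof}[Proof of Theorem~\ref{T2}]
A maximizer exists by \cite[Theorem 1]{KS}. If $f$ is one, so is $|f|$, and $|f|$ is a solution by \eqref{mono}. Propositions~\ref{dim1} and~\ref{tree} below show that $|f|$ is log-concave. By Theorem~\ref{T1} it is a shift of $F$. Further, $|k*f|=k*|f|$ everywhere, so the argument of $f$ is constant a.e.\ on each set $y-\Omega_k$. Hence it is constant a.e.\ on $\RR^d$.
\end{proof}

In the next two subsections $f$ is a nonnegative maximizer. By \eqref{iso},
\begin{equation}\label{hyper}
\|Ph\|_{r'}\le\|h\|_p\qquad(h\in L_p(\mu)).
\end{equation}

\subsection{The line}

\begin{propos}\label{dim1}
If $d=1$, then $f$ is log-concave.
\end{propos}

\begin{proof}
Apply \eqref{hyper} to $1+th$, with $h$ bounded and of mean zero, and expand to second order in $t$. This gives $\|Ph\|_2\le\rho\|h\|_2$. So $S=\rho^{-2}P^*P$ is a contraction on the mean zero subspace of $L_2(\mu)$. By \eqref{modes}, $SU'=U'$.

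Let $h\in L_2(\mu)$ be nondecreasing. For a.e.\ $y<y'$,
\begin{multline*}
G(y)G(y')\bigl(Ph(y')-Ph(y)\bigr)\\
=\iint_{x<x'}\bigl[k(y-x)k(y'-x')-k(y-x')k(y'-x)\bigr]f(x)f(x')\bigl(h(x')-h(x)\bigr)\,dx\,dx' .
\end{multline*}
The bracket is nonnegative by log-concavity, so $Ph$ is nondecreasing.\note{5} If $y-x$ and $y'-x'$ lie in $\Omega_k$, the bracket vanishes only when $\log k$ is finite and affine on $[y-x',y'-x]$. This cannot happen when $y-x$ is near the right end of $\Omega_k$ and $y'-x'$ is near its left end, whether these ends are finite or not. Therefore, if $Ph$ is constant on an open interval $I$, then $h$ is constant on $I-\Omega_k$.

The analogous statements hold for $P^*$. So $S$ preserves monotonicity. Moreover, a nondecreasing fixed point of $S$ that is constant on $I$ is constant on $I+\Omega_k-\Omega_k$, and hence everywhere.

Let $u$ be the nearest point to $U'$ in the closed convex cone of nondecreasing functions of mean zero. Then $Su$ lies in the cone and $\|U'-Su\|_2\le\|U'-u\|_2$. So $Su=u$. Also $u\ne0$, because $\EE[U'\arctan X]>0$ by integration by parts. Thus $u$ is strictly increasing.

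The residual $R=U'-u$ satisfies $\EE Ru=0$, and $\EE R\phi\le0$ for all nondecreasing $\phi\in L_2(\mu)$. In particular, the continuous function $\Gamma(t)=\int_t^\infty R\mu$ is nonpositive. If $\phi$ is a two-sided truncation of $u$, then both $\phi$ and $u-\phi$ are nondecreasing, so $\EE R\phi=0$. This means that $\int\Gamma\,d\phi=0$. Since $u$ is strictly increasing, $\Gamma=0$. Hence $U'=u$ is increasing.
\end{proof}

\subsection{Integer exponents}

\begin{propos}\label{tree}
If $p'$ and $r'$ are integers, then $f$ is log-concave.
\end{propos}

\begin{proof}
Now $\alpha,\beta$ are positive integers, and by symmetry we may assume $\beta\ge2$. We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information.\note{6}

\emph{Step 1: loss of information in one step.} By \eqref{hyper}, $\EE\,\phi(X)\psi(Y)\le\|\phi\|_p\|\psi\|_r$. Let $\sigma$ be a probability measure with marginals $\phi^p\mu$ and $\psi^r\nu$. The variational formula for relative entropy gives
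\[
\KL(\sigma|\pi)\ge\int\log(\phi\psi)\,d\sigma=\frac1p\KL(\phi^p\mu|\mu)+\frac1r\KL(\psi^r\nu|\nu).
\]
Apply this to the conditional law of $(X,Y)$ given a random variable $\zeta$, and average. If $\zeta$ and $Y$ are conditionally independent given $X$, we obtain the first inequality below. The second holds when the roles of $X$ and $Y$ are exchanged:
\begin{equation}\label{sdpi}
I(Y;\zeta)\le\frac r{p'}\,I(X;\zeta),\qquad I(X;\zeta)\le\frac p{r'}\,I(Y;\zeta).
\end{equation}

\emph{Step 2: a Markov chain on a tree.} Consider rooted trees whose generations alternate between two types, $X$ and $Y$. A vertex of type $X$ with value $x$ has $\alpha$ children. Their values are independent with density $k(y-x)g(y)/H(x)$. A vertex of type $Y$ with value $y$ has $\beta$ children, with density $k(y-x)f(x)/G(y)$. The root has density $\mu$ or $\nu$, according to its type.

Let $a_n$ and $b_n$ be the mutual information between the root and generation $n$, for roots of type $X$ and $Y$ respectively. Since $k$ is bounded, Lemma~\ref{reg} shows that $I(X;Y)<\infty$. Hence $a_1\le\alpha I(X;Y)$ is finite.

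Take a root $Y$. Let $\zeta_1,\dots,\zeta_\beta$ be the parts of generation $n+1$ that lie in its $\beta$ branches. Given $Y$ they are independent and identically distributed. Put $\iota_n=I(\zeta_1;\zeta_2)$. The chain rule and \eqref{sdpi} give
\[
b_{n+1}\le\beta\,I(Y;\zeta_1)-\iota_n\le\frac{r'}{p'}\,a_n-\iota_n .
\]
In the same way $a_{n+2}\le\frac{p'}{r'}\,b_{n+1}$. So $a_{n+2}\le a_n-\frac{p'}{r'}\iota_n$, and $\iota_n\to0$ along odd $n$.

\emph{Step 3: the root is forgotten.} For $|\psi|\le1$, Pinsker's inequality gives
\[
\Var\EE[\psi(\zeta_1)\mid Y]=\Cov\bigl(\psi(\zeta_1),\psi(\zeta_2)\bigr)\le\sqrt{2\iota_n}.
\]
Let $\phi\in C_c(\RR^d)$, and let $\psi$ be the sign of $\EE[\phi(Y)\mid\zeta_1]-\EE\phi(Y)$. Then
\[
\EE\bigl|\EE[\phi(Y)\mid\zeta_1]-\EE\phi(Y)\bigr|=\Cov\bigl(\phi(Y),\psi(\zeta_1)\bigr)\le\|\phi\|_\infty(2\iota_n)^{1/4}.
\]
Using a countable dense set of functions $\phi$, we can therefore choose a sequence of depths and of values of $\zeta_1$ along which the conditional laws of $Y$ converge weakly to $\nu$.

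\emph{Step 4: the conditional laws.} Write down the joint density of the first branch, given $Y=y$. At each interior vertex of type $X$ we get the factor $f/H^\alpha$, and at each interior vertex of type $Y$ the factor $g/G^\beta$. By \eqref{EL} these factors are constants. So the density of $\zeta_1$ given $y$ is
\[
\frac{c(\zeta_1)\,\Lambda_{\zeta_1}(y)}{G(y)},
\]
where $\Lambda_{\zeta_1}(y)$ is the integral, over the interior vertices, of the product of the factors $k$ on all edges. By (F1), $\Lambda_{\zeta_1}$ is log-concave in $y$.

Since $\nu=gG/\lambda$, the density of $Y$ given $\zeta_1$ is proportional to $g\Lambda_{\zeta_1}$. The function $g$ is continuous and positive. So by Step 3, a sequence of log-concave functions converges to $G$ weakly on every ball. By (F1), $G$ is log-concave. Then so are $g$, $H$ and $f$.
\end{proof}

\subsection{Stability}

\begin{corollary}
Under the assumptions of Theorem~{\rm\ref{T2}}, inequality \eqref{stab} holds, with a smaller $c>0$, for all $f\ge0$ of norm one.
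\end{corollary}

\begin{proof}
Every maximizing sequence has a subsequence that converges after shifts \cite[\S5.5]{KS}. By Theorem~\ref{T2}, the difference $\|K\|-J(f)$ is therefore bounded below by a positive constant on nonnegative $f$ at distance at least $\eps_0$ from the shifts of $F$. For the remaining $f$ use Theorem~\ref{T1}(c).
\end{proof}

\section{The Laplace transform}\label{s:laplace}

Let $1<p<2$. Hardy \cite{Hardy} showed that $\Lt f(x)=\int_0^\infty e^{-xt}f(t)\,dt$ is bounded from $L_p(0,\infty)$ to $L_{p'}(0,\infty)$. Denote its norm by $N(p)$. Put
\[
f_a(t)=a^{1/p}f(at),\qquad Rf=\frac{(\Lt f)^{p'-1}}{\|(\Lt f)^{p'-1}\|_p}\quad(f\ge0).
\]

\begin{corollary}\label{lap}
There is exactly one $f^*\ge0$ with $\|f^*\|_p=1$ and $\Lt f^*=N(p)(f^*)^{p-1}$. The maximizers of $\Lt$ are the functions $e^{i\theta}f^*_a$, $a>0$. Suppose that $\|f\|_p=1$ and that $y\mapsto f(e^y)$ is log-concave. Then suitable dilations of $R^nf$ converge to $f^*$ in $L_p$, and $\|\Lt R^nf\|_{p'}$ increases to $N(p)$.
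\end{corollary}

\begin{proof}
Following Hardy, put $\phi(y)=e^{-y/p}f(e^{-y})$. Then
\[
e^{s/p'}\Lt f(e^s)=(h_p*\phi)(s),\qquad h_p(y)=\exp(y/p'-e^y).
\]
The kernel $h_p$ is log-concave and integrable. The substitution preserves norms, turns dilations into shifts, and turns $R^2$ into the operator $B$ with $r=p$. By Theorem~\ref{T2}, the nonnegative maximizers are the dilations of one function $f^0$.

As in \eqref{mono}, $R$ does not decrease $\|\Lt f\|_{p'}$. So $Rf^0=f^0_b$ for some $b>0$. Since $R(f^0_a)=f^0_{b/a}$, exactly one dilation is fixed by $R$, namely $f^*=f^0_{\sqrt b}$. Conversely, every normalized nonnegative solution of the stated equation is a maximizer fixed by $R$. For the convergence, apply Theorem~\ref{T1}(b) to the even and the odd iterates.
\end{proof}

The computations of $N(p)$ in \cite[\S6]{KS} start from Gaussians and from indicators of intervals in the logarithmic variable. These are log-concave. So the exact iterations behind those computations converge, and their limit is the true norm. We make no claim about discretization errors.

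\section{Open questions}

\begin{question}
Is $F$ a global maximizer for all $d$, $p$ and $r$?
\end{question}

By Theorem~\ref{T1} this is equivalent to the existence of one log-concave maximizer. The proof of Proposition~\ref{dim1} uses the order of the line. The proof of Proposition~\ref{tree} needs an integer number of branches.

\begin{question}
Is every nonnegative solution of $Bf=f$ log-concave? Do the iterations converge, after shifts, from every nonnegative initial function?
\end{question}

\section{Comments}\label{s:comments}

{\bf Section 1.}
(\emph{1}) For its particular kernels, \cite{Lu} proves more than we do. It classifies all positive finite-energy solutions and obtains convergence from all radially nonincreasing data. For matrices, global convergence of the power method is known under a contraction condition \cite{GHT}. That condition cannot hold here, because of the shifts.

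\medskip\noindent
{\bf Section 3.}
(\emph{2}) Solving a Neumann problem and integrating a Bochner identity is a standard way to prove variance inequalities; see \cite{KM}. For Hessian metrics of log-concave measures see \cite{Kol}. What we add is the estimate \eqref{jac} for the projected field and its use in \eqref{var}.

(\emph{3}) Lemma~\ref{prek} is an infinitesimal form of Pr\'ekopa's theorem. Closely related formulas for Hessians of marginals appear in \cite{BL2,BBN}.

\medskip\noindent
{\bf Section 4.}
(\emph{4}) The passage from a spectral gap to a stability inequality follows the scheme of \cite{BE}. Splitting a perturbation into small and large values, to expand an $L_p$ norm, is a device used in \cite{Christ}.

\medskip\noindent
{\bf Section 5.}
(\emph{5}) The preservation of monotonicity by $P$ is a case of Efron's theorem \cite{Efron}.

(\emph{6}) The passage from \eqref{hyper} to \eqref{sdpi} is known \cite{AG,CC}. Bounding information on a tree branch by branch is in the spirit of \cite{EKPS}. The link between operator norms and tree recursions was used for finite spin systems in \cite{GSV}. For $d=1$, even $k$ and $p=r$ with $p'$ an integer, the system \eqref{EL} with $f=g$ is a case of the fixed point problem of \cite{LZ}. That log-concavity excludes coexistence of phases in other models is shown in \cite{BPS}.

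\begin{thebibliography}{99}\small
\bibitem{AG} R.~Ahlswede, P.~G\'acs, Spreading of sets in product spaces and hypercontraction of the Markov operator, Ann. Probab. 4 (1976).
\bibitem{BBN} K.~Ball, F.~Barthe, A.~Naor, Entropy jumps in the presence of a spectral gap, Duke Math. J. 119 (2003).
\bibitem{BPS} J.~Barbier, D.~Panchenko, M.~S\'aenz, Strong replica symmetry for high-dimensional disordered log-concave Gibbs measures, arXiv:2009.12939.
\bibitem{Beckner} W.~Beckner, Inequalities in Fourier analysis, Ann. of Math. 102 (1975).
\bibitem{BE} G.~Bianchi, H.~Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{Bobkov} S.~G.~Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, Ann. Probab. 27 (1999).
\bibitem{Borell} C.~Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974).
\bibitem{Boyd} D.~W.~Boyd, The power method for $\ell^p$ norms, Linear Algebra Appl. 9 (1974).
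\bibitem{BL1} H.~J.~Brascamp, E.~H.~Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, Adv. Math. 20 (1976).
\bibitem{BL2} H.~J.~Brascamp, E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976).
\bibitem{CC} E.~Carlen, D.~Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, Geom. Funct. Anal. 19 (2009).
\bibitem{Christ} M.~Christ, A sharpened Hausdorff--Young inequality, arXiv:1406.1210.
\bibitem{CS} M.~Cule, R.~Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, Electron. J. Stat. 4 (2010).
\bibitem{Efron} B.~Efron, Increasing properties of P\'olya frequency functions, Ann. Math. Statist. 36 (1965).
\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres, L.~Schulman, Broadcasting on trees and the Ising model, Ann. Appl. Probab. 10 (2000).
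\bibitem{GSV} A.~Galanis, D.~\v Stefankovi\v c, E.~Vigoda, Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region, J. ACM 62 (2015).
\bibitem{GHT} A.~Gautier, M.~Hein, F.~Tudisco, The global convergence of the nonlinear power method for mixed-subordinate matrix norms, J. Sci. Comput. 88 (2021).
\bibitem{Hardy} G.~H.~Hardy, The constants of certain inequalities, J. London Math. Soc. 8 (1933).
\bibitem{KS} G.~Kalachev, S.~Sadov, On maximizers of convolution operators in $L_p$ spaces, arXiv:1712.08836.
\bibitem{KimS} A.~K.~H.~Kim, R.~Samworth, Global rates of convergence in log-concave density estimation, Ann. Statist. 44 (2016).
\bibitem{Kol} A.~V.~Kolesnikov, Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{KM} A.~V.~Kolesnikov, E.~Milman, Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary, J. Geom. Anal. 27 (2017).
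\bibitem{LZ} D.~Lacker, J.~Zhang, Stationary solutions and local equations for interacting diffusions on regular trees, arXiv:2111.05416.
\bibitem{Lieb} E.~H.~Lieb, Gaussian kernels have only Gaussian maximizers, Invent. Math. 102 (1990).
\bibitem{Lu} H.~Lu, Uniqueness of extremizers and convergence of the Euler--Lagrange iteration for the critical Hardy--Littlewood--Sobolev inequality, arXiv:2611.08222.
\bibitem{Pearson} M.~Pearson, Extremals for a class of convolution operators, Houston J. Math. 25 (1999).
\bibitem{Prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973).
\bibitem{Sadov} S.~Sadov, Existence of convolution maximizers in $L_p(\RR^n)$ for kernels from Lorentz spaces, arXiv:2208.08783.
\end{thebibliography}

\end{document}
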